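\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Ma}{\mathbf{M}_\alpha}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\title{Lorentz estimates for the $p$-Laplace equations with mixed data\\ by hole filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

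\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the global Lorentz estimates of Nguyen and Tran for the fractional maximal function of $|\nabla u|^p$, where $u$ solves a Dirichlet problem modelled on
\[
\dv(|\nabla u|^{p-2}\nabla u)=f+\dv(|\bF|^{p-2}\bF)\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega .
\]
The proof rests on one inequality, which says that a small subset of a ball carries little of the energy of $u$. If the complement of $\Omega$ is uniformly $p$-thick, this inequality follows from Caccioppoli's inequality by hole filling. No comparison problem, Gehring lemma, self-improvement theorem for capacities or Krylov--Safonov covering lemma is needed. In a Reifenberg flat domain, a single comparison improves the inequality and gives all Lorentz exponents.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns global gradient bounds for the equation
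\begin{equation}\label{eq:pLap}
\dv(|\nabla u|^{p-2}\nabla u)=f+\dv(|\bF|^{p-2}\bF),
\end{equation}
and, more generally, for the Dirichlet problem
\begin{equation}\label{eq:main}
\dv\bA(x,\nabla u)=f+\dv\bB(x,\bF)\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega .
\end{equation}
As in \cite{NT}, $\Omega\subset\R^n$ is a bounded domain, $n\ge2$, $1<p\le n$, and the data are $\bF\in L^p(\Omega;\R^n)$, $f\in L^{p'}(\Omega)$ and $g\in W^{1,p}(\Omega)$, with $p'=p/(p-1)$. The Carath\'eodory maps $\bA$ and $\bB$ satisfy
\begin{gather}
|\bA(x,z)|+|\bB(x,z)|\le\Lambda_1|z|^{p-1},\label{eq:A1}\\
\langle\bA(x,z_1)-\bA(x,z_2),z_1-z_2\rangle\ge\Lambda_2\Phi(z_1,z_2),\label{eq:A2}
\end{gather}
where $\Phi(z_1,z_2)=(|z_1|^2+|z_2|^2)^{\frac{p-2}2}|z_1-z_2|^2$. Put $|\cE|^p=|\bF|^p+|f|^{p'}+|\nabla g|^p$. The main result of Nguyen and Tran \cite{NT} is the estimate
\begin{equation}\label{eq:goal}
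\|\Ma(|\nabla u|^p)\|_{L^{q,s}(\Omega)}\le C\|\Ma(|\cE|^p)\|_{L^{q,s}(\Omega)},
\end{equation}
under either of two hypotheses on $\Omega$. We give a simpler proof of it under both.

\medskip
\noindent1.1. \textbf{Relation to earlier works.}
Nonlinear Calder\'on--Zygmund theory began with Iwaniec \cite{Iw}. Caffarelli and Peral \cite{CP} introduced the level-set method, which was carried to Reifenberg flat domains in \cite{BW,MP}. Global higher integrability under a capacity condition is due to Kilpel\"ainen and Koskela \cite{KK}. Estimates of the form \eqref{eq:goal} appear in \cite{TN,NT}, and the most economical treatment we know is the abstract scheme of \cite{NT2}.

Under the capacity condition these proofs have four layers.
\begin{enumerate}
\item[(i)] On each ball, $u$ is compared with a solution of the homogeneous equation.
\item[(ii)] A reverse H\"older inequality up to the boundary is quoted for that solution. It rests on Gehring's lemma \cite{Ge}, a capacitary Sobolev inequality, and Lewis's theorem \cite{Le} that uniform thickness improves itself.
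\item[(iii)] The operator $\Ma$ is localized, and its weak-type bounds are applied with two exponents.
\item[(iv)] A covering lemma of Krylov--Safonov type produces a good-$\lambda$ inequality.
\end{enumerate}
We use none of these. Instead we prove directly that, for small balls $B$ and all measurable $E\subset B$,
\begin{equation}\label{eq:key}
\int_E|\nabla u|^p\,dx\le2\Big(\frac{|E|}{|B|}\Big)^{\sigma}\int_{2B}|\nabla u|^p\,dx+C\int_{2B}|\cE|^p\,dx .
\end{equation}
We then take for $E$ a disjoint union of balls on which the fractional average of $|\nabla u|^p$ is large. The energy of such a set is large compared with its measure, so \eqref{eq:key} forces its measure to be small. This is the good-$\lambda$ inequality.

Several ideas are borrowed. Hole filling is due to Widman \cite{Wi}. Without the data term, \eqref{eq:key} is the weak $A_\infty$ condition (see \cite{KKM}), and our intermediate inequality \eqref{eq:BL} is the condition of Bennewitz and Lewis \cite{BL}. They proved, by a Calder\'on--Zygmund iteration, that it implies a weak reverse H\"older inequality; see also Prats \cite{Pr}. Steps~2 and~3 of Lemma~\ref{lem:key} are a direct substitute for that argument which allows a data term. The repeated enlargement of a set used there goes back to Krylov and Safonov \cite{KS}. The stopping radii in Lemma~\ref{lem:level} follow Acerbi and Mingione \cite{AM}, and Lemma~\ref{lem:absorb} is standard. Lemma~\ref{lem:poinc} is a weak form of what Lewis's theorem provides, and we prove it by compactness. For other approaches to that theorem see \cite{KoS,LTV}.

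\medskip
\noindent1.2. \textbf{Notation and Definitions.}
Balls are open, $tB$ is the concentric dilate of $B$, and $|E|$ is Lebesgue measure. A weak solution of \eqref{eq:main} is a function $u\in g+W^{1,p}_0(\Omega)$ such that
\begin{equation}\label{eq:weak}
\int_\Omega\langle\bA(x,\nabla u),\nabla\varphi\rangle\,dx=\int_\Omega\big(\langle\bB(x,\bF),\nabla\varphi\rangle-f\varphi\big)\,dx\qquad\text{for all }\varphi\in W^{1,p}_0(\Omega).
\end{equation}
We extend $|\nabla u|$, $|\cE|$ and $v=u-g$ by zero outside $\Omega$, and write
\[
\mu(E)=\int_E|\nabla u|^p\,dx,\qquad\nu(E)=\int_E|\cE|^p\,dx .
\]
Thus $\int_E|\nabla v|^p\le2^p(\mu+\nu)(E)$. For $0\le\alpha<n$ let $\Ma h(x)=\sup_{\varrho>0}\varrho^\alpha\fint_{B_\varrho(x)}|h|$. We abbreviate $\Ma(|\nabla u|^p)$ and $\Ma(|\cE|^p)$ to $\Ma\mu$ and $\Ma\nu$. Level sets are always taken in $\Omega$. With $d_h(\lambda)=|\{x\in\Omega:|h(x)|>\lambda\}|$, the Lorentz quasi-norm is
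\[
\|h\|_{L^{q,s}(\Omega)}=q^{1/s}\big\|\lambda\,d_h(\lambda)^{1/q}\big\|_{L^s((0,\infty),\,d\lambda/\lambda)},\qquad0<q<\infty,\quad0<s\le\infty .
\]

\begin{definition}[Uniformly $p$-thick complement]
For a compact subset $\cK$ of an open set $O$, let $\capa_p(\cK,O)$ be the infimum of $\int|\nabla\psi|^p$ over all $\psi\in C_c^\infty(O)$ with $\psi\ge1$ on $\cK$. The complement of $\Omega$ is uniformly $p$-thick, with constants $c_0,r_0>0$, if for all $\xi\notin\Omega$ and $0<\varrho\le r_0$
\begin{equation}\tag{$\mathcal{HP}$}\label{HP}
\capa_p\big(\overline B_\varrho(\xi)\setminus\Omega,B_{2\varrho}(\xi)\big)\ge c_0\capa_p\big(\overline B_\varrho(\xi),B_{2\varrho}(\xi)\big).
\end{equation}
By scaling, the right-hand side equals $c_1\varrho^{n-p}$ with $c_1=c_1(n,p,c_0)>0$.
\end{definition}

\begin{definition}[Reifenberg flatness and small BMO]
The domain $\Omega$ is $(\delta,r_0)$-Reifenberg flat if for all $\xi\in\partial\Omega$ and $0<\varrho\le r_0$ there are orthonormal coordinates $y=(y',y_n)$ centred at $\xi$ in which
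\begin{equation}\tag{$\mathcal{HR}$}\label{HR}
B_\varrho(\xi)\cap\{y_n>\delta\varrho\}\subset B_\varrho(\xi)\cap\Omega\subset\{y_n>-\delta\varrho\}.
\end{equation}
With $\overline{\bA}_B(z)=\fint_B\bA(x,z)\,dx$, and the first supremum taken over balls of radius at most $r_0$, put
\[
[\bA]^{r_0}=\sup_B\fint_B\ \sup_{z\ne0}\frac{|\bA(x,z)-\overline{\bA}_B(z)|}{|z|^{p-1}}\,dx .
\]
\end{definition}

In \cite{NT} the $L^{\tilde p}$ mean of this integrand is assumed small for some $\tilde p>p$, which is a stronger requirement. Under either hypothesis we set $R_0=\min\{1,r_0\}$.

Besides the Poincar\'e inequality, Rellich's theorem and the weak $(1,1)$ inequality, the proof under \eqref{HP} uses three textbook facts.
\begin{itemize}
\item \emph{Vitali.} A family of balls with bounded radii has a countable disjoint subfamily $\{B_i\}$ such that each ball of the family lies in some $5B_i$.
\item \emph{Whitney.} A bounded open set $O$ is covered by balls $B_i$, with centres $x_i\in O$ and radii $\dist(x_i,\partial O)/8$, such that no point lies in more than $N_n$ of the balls $4B_i$. Here $N_n$ depends only on $n$.
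\item \emph{Sets of zero capacity} \cite[Theorem~2.27]{HKM}. If $\cK$ is compact and $\mathcal H^{n-p}(\cK)<\infty$, then $\capa_p(\cK,O)=0$ for every open $O\supset\cK$.
\end{itemize}

\medskip
\noindent1.3. \textbf{Statement of the Main Results.}
The following are Theorems 1.15--1.18 of \cite{NT}. Throughout, $u$ is a weak solution of \eqref{eq:main} and \eqref{eq:A1}--\eqref{eq:A2} hold.

\begin{theorem}[Good-$\lambda$ inequality under \eqref{HP}]\label{thm:A}
Assume \eqref{HP}. There is an exponent $\gamma=\gamma(n,p,\Lambda_1,\Lambda_2,c_0)>1$ such that, for $0\le\alpha<n/\gamma$, $\lambda>0$ and $0<\eps<1$,
\[
\big|\{\Ma\mu>\eps^{\frac\alpha n-\frac1\gamma}\lambda,\ \Ma\nu\le\eps^{2(1-\frac1\gamma)}\lambda\}\big|\le C\eps\,|\{\Ma\mu>\lambda\}| ,
\]
where $C=C(n,p,\Lambda_1,\Lambda_2,\alpha,c_0,r_0,\diam\Omega)$.
\end{theorem}

\begin{theorem}[Lorentz estimate under \eqref{HP}]\label{thm:B}
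Assume \eqref{HP} and let $\gamma$ be as above. Then \eqref{eq:goal} holds for
\[
0\le\alpha<\frac n\gamma,\qquad0<q<\frac{n\gamma}{n-\alpha\gamma},\qquad0<s\le\infty,
\]
with $C=C(n,p,\Lambda_1,\Lambda_2,\alpha,c_0,r_0,\diam\Omega,q,s)$.
\end{theorem}

\begin{theorem}[Good-$\lambda$ inequality under \eqref{HR}]\label{thm:C}
There are $a_\infty,C>1$, depending only on $n,p,\Lambda_1,\Lambda_2$, such that for each $\eps\in(0,1)$ some $\delta=\delta(n,p,\Lambda_1,\Lambda_2,\eps)>0$ has the following property. If \eqref{HR} holds and $[\bA]^{r_0}\le\delta$, then for $0\le\alpha<n$ and $\lambda>0$
\[
|\{\Ma\mu>a_\infty\lambda,\ \Ma\nu\le a_\eps\lambda\}|\le C\eps\,|\{\Ma\mu>\lambda\}| ,
\]
where $a_\eps\in(0,1)$ depends only on $n,p,\Lambda_1,\Lambda_2,\eps,r_0,\diam\Omega$.
\end{theorem}

\begin{theorem}[Lorentz estimate under \eqref{HR}]\label{thm:D}
Let $0\le\alpha<n$, $0<q<\infty$ and $0<s\le\infty$. There is $\delta>0$ such that \eqref{HR} and $[\bA]^{r_0}\le\delta$ imply \eqref{eq:goal}, with $C=C(n,p,\Lambda_1,\Lambda_2,\alpha,r_0,\diam\Omega,q,s)$. One can take $\delta=\delta(n,p,\Lambda_1,\Lambda_2,\alpha)$ if $\alpha>0$, and $\delta=\delta(n,p,\Lambda_1,\Lambda_2,q)$ if $\alpha=0$.
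\end{theorem}

The statements in \cite{NT} list fewer parameters for some constants than the proofs there use. In particular they omit $c_0$ from $\gamma$, and $\Lambda_1,\Lambda_2,q$ from $\delta$. Remark~\ref{rem:sharp} shows that $\gamma$ must depend on $c_0$, and that $\delta$ must depend on $q$ when $\alpha=0$. For $\alpha>0$ we do obtain a $\delta$ independent of $q$ and $s$.

Our route also avoids two steps of \cite{NT} that need repair. The covering lemma \cite[Lemma~3.1]{NT} requires a lower bound for $|B\cap\Omega|/|B|$, which \eqref{HP} does not give: it fails when both sets in it equal a thin box $\Omega$. And the bound for the gradient of the comparison map in \cite[Lemma~2.3]{NT} fails at a re-entrant corner, however flat.

\medskip
\noindent1.4. \textbf{Paper Overview.}
Section~\ref{sec:energy} proves \eqref{eq:key} and its improvement under \eqref{HR}. Section~\ref{sec:level} turns such inequalities into level-set and norm estimates, and Section~\ref{sec:proofs} deduces the theorems. Theorems~\ref{thm:A} and~\ref{thm:B} do not use Section~\ref{sec:flat} or the appendix. The appendix proves the Lipschitz bound for constant coefficients. This bound is classical for differentiable vector fields, but \eqref{eq:A1}--\eqref{eq:A2} do not include differentiability.

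\section{Lebesgue energy estimates}\label{sec:energy}

In this section $C$ depends only on $n,p,\Lambda_1,\Lambda_2,c_0$ unless we say otherwise. Note that \eqref{eq:A1}--\eqref{eq:A2} give $\langle\bA(x,z),z\rangle\ge\Lambda_2|z|^p$.

\subsection{Global estimate}

\begin{lemma}\label{lem:global}
We have $\mu(\Omega)\le C\nu(\Omega)$, where $C=C(n,p,\Lambda_1,\Lambda_2,\diam\Omega)$.
\end{lemma}

\begin{proof}
Taking $\varphi=v$ in \eqref{eq:weak} gives
\[
\Lambda_2\,\mu(\Omega)\le\int_\Omega\big(\Lambda_1|\nabla u|^{p-1}|\nabla g|+\Lambda_1|\bF|^{p-1}|\nabla v|+|f||v|\big)\,dx .
\]
Apply the inequalities of Poincar\'e and Young.
\end{proof}

\subsection{Local estimates under \texorpdfstring{\eqref{HP}}{(HP)}}

The first lemma says that, in the Poincar\'e inequality, the gradient on a small set may be given a small coefficient. It is the only place where capacity enters.

\begin{lemma}\label{lem:poinc}
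Assume \eqref{HP}. For each $\eps>0$ there is $\tau=\tau(n,p,c_0,\eps)\in(0,1)$ with the following property. Let $B$ be a ball of radius $r\le r_0$, let $|E\cap2B|\le\tau|B|$, and let $v\in W^{1,p}_0(\Omega)$. Put $\bar v=\fint_Bv$ if $B\subset\Omega$, and $\bar v=0$ otherwise. Then
\[
r^{-p}\int_B|v-\bar v|^p\,dx\le\eps\int_{2B}|\nabla v|^p\,dx+\frac1\tau\int_{2B\setminus E}|\nabla v|^p\,dx .
\]
\end{lemma}

\begin{proof}
By scaling and density we may assume $B=B_1(0)$, $r_0\ge1$ and $v\in C_c^\infty(\Omega)$. Suppose that for some $\eps$ the inequality fails with $\tau=1/k$ for $\Omega_k,E_k,v_k$, where $k=2,3,\dots$ Let $h_k$ be a multiple of $v_k-\bar v_k$ with $\fint_B|h_k|^p=1$. Then
\[
\int_{2B}|\nabla h_k|^p\le\frac{|B|}\eps,\qquad\int_{2B\setminus E_k}|\nabla h_k|^p\le\frac{|B|}k,\qquad|E_k\cap2B|\le\frac{|B|}k .
\]
By H\"older's inequality, $\nabla h_k\to0$ in $L^1(2B)$. By Rellich's theorem, after changing signs and passing to a subsequence, $h_k\to1$ in $L^p(2B)$. So for large $k$ the mean of $h_k$ over $B$ is not zero. Hence there is a point $\xi_k\in B\setminus\Omega_k$, and $h_k=0$ outside $\Omega_k$.

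Along a further subsequence, $\xi_k\to\xi$, the sets $\cK_k=\overline B_{1/4}(\xi_k)\setminus\Omega_k$ converge in Hausdorff distance to a compact set $\cK\subset\overline B_{1/4}(\xi)$, and the measures $\chi_{2B}|\nabla h_k|^p\,dx$ converge weakly to a finite measure $m$.

Let $y\in\cK$ and $0<t\le1/4$, and choose $y_k\in\cK_k$ with $y_k\to y$. Let $\zeta$ be a cut-off function between $\overline B_t(y_k)$ and $B_{2t}(y_k)\subset2B$. The function $\zeta(1-h_k)$ is admissible for the capacity of $\overline B_t(y_k)\setminus\Omega_k$, so \eqref{HP} gives
\[
c_1t^{n-p}\le C\int_{B_{2t}(y_k)}|\nabla h_k|^p+Ct^{-p}\int_{2B}|1-h_k|^p .
\]
In the limit, $t^{n-p}\le Cm(\overline B_{3t}(y))$. A maximal $7t$-separated subset of $\cK$ therefore has at most $Cm(\R^n)t^{p-n}$ points. Thus $\mathcal H^{n-p}(\cK)<\infty$, and $\cK$ has zero capacity.

Choose $\psi\in C_c^\infty(B_{1/3}(\xi))$ with $\psi\ge2$ on $\cK$ and $\int|\nabla\psi|^p<c_14^{p-n}$. For large $k$ it is admissible for $\capa_p(\cK_k,B_{1/2}(\xi_k))$. This contradicts \eqref{HP}.
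\end{proof}

\begin{lemma}\label{lem:key}
Assume \eqref{HP}. There are $\sigma\in(0,1)$ and $C_1$, depending only on $n,p,\Lambda_1,\Lambda_2,c_0$, such that
\[
\mu(E)\le2\Big(\frac{|E|}{|B|}\Big)^\sigma\mu(2B)+C_1\nu(2B)
\]
for every ball $B$ of radius at most $R_0$ and every measurable $E\subset B$.
\end{lemma}

\begin{proof}
\emph{Step 1: one ball.} Let $B'$ have radius $\varrho\le R_0/2$. Let $\zeta$ be a cut-off function between $B'$ and $2B'$, and let $\bar v$ be the constant of Lemma~\ref{lem:poinc} for the ball $2B'$. Then $\zeta^p(v-\bar v)\in W^{1,p}_0(\Omega)$. Testing \eqref{eq:weak} with it, and using Young's inequality and $\varrho\le1$, we get Caccioppoli's inequality
\[
\mu(B')\le C\varrho^{-p}\int_{2B'}|v-\bar v|^p\,dx+C\nu(2B').
\]
Now apply Lemma~\ref{lem:poinc} with a small $\eps$. We obtain $\tau\in(0,1)$ such that
\begin{equation}\label{eq:BL}
|E\cap4B'|\le\tau|B'|\quad\Longrightarrow\quad\mu(B')\le\frac{\mu(4B')}{2N_n}+C\mu(4B'\setminus E)+C\nu(4B').
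\end{equation}

\emph{Step 2: hole filling.} For a bounded measurable set $E$, let $E^*$ be the union of all balls $B'$ with $|E\cap B'|>9^{-n}\tau|B'|$. This open set contains almost every point of $E$. With $A=27^n/\tau$, the weak $(1,1)$ inequality gives $|E^*|\le A|E|$.

Suppose $E^*\subset2B$, and let $\{B_i\}$ be a Whitney cover of $E^*$. Its balls have radius at most $R_0/4$, and $4B_i\subset E^*$. Since $9B_i\not\subset E^*$, we have $|E\cap9B_i|\le\tau|B_i|$. So \eqref{eq:BL} applies to each $B_i$. Summing, and absorbing $\frac12\mu(E^*)$, we find
\[
\mu(E^*)\le C_1\big(\mu(E^*)-\mu(E)+\nu(E^*)\big)
\]
for some $C_1\ge2$. With $\vartheta=1-1/C_1\in[\frac12,1)$, this reads
\begin{equation}\label{eq:hole}
\mu(E)\le\vartheta\mu(E^*)+\nu(E^*).
\end{equation}

\emph{Step 3: iteration.} Let $E\subset B=B_r(x)$ with $|E|>0$. Put $E_0=E$ and $E_j=E_{j-1}^*$, so that $|E_j|\le A^j|E|$. Let $\varrho_j$ be the radius of a ball of measure $A^j|E|$. Each ball in the union defining $E_j$ meets $E_{j-1}$ and has radius less than $\varrho_j/3$. Also $\varrho_{j-1}\le\varrho_j/3$. By induction, $E_j\subset B_{r+\varrho_j}(x)$.

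Let $k\ge0$ be the largest integer with $A^k|E|\le|B|$. Then $E_0,\dots,E_k\subset2B$, and $k$ applications of \eqref{eq:hole} give
\[
\mu(E)\le\vartheta^k\mu(2B)+C_1\nu(2B).
\]
Define $\sigma\in(0,1)$ by $\vartheta=A^{-\sigma}$. Then $\vartheta^k\le2A^{-\sigma(k+1)}\le2(|E|/|B|)^\sigma$.
\end{proof}

\subsection{Local estimates under \texorpdfstring{\eqref{HR}}{(HR)}}\label{sec:flat}

Here the exponent $\sigma$ can be raised to $1$, at the cost of a small error. We need the Lipschitz bound for constant coefficients, which is proved in the appendix.

\begin{lemma}\label{lem:lip}
Let $\ba:\R^n\to\R^n$ be continuous, with $|\ba(z)|\le\Lambda_1|z|^{p-1}$, and let it satisfy \eqref{eq:A2}. Let $Q$ be a ball centred at $0$. Let either $D=Q$ and $T=\emptyset$, or $D=Q\cap\{y_n>0\}$ and $T=Q\cap\{y_n=0\}$. If $w\in W^{1,p}(D)$ solves $\dv\ba(\nabla w)=0$ and vanishes on $T$, then
\[
\|\nabla w\|^p_{L^\infty(D\cap\frac12Q)}\le C(n,p,\Lambda_1,\Lambda_2)\fint_D|\nabla w|^p\,dx .
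\]
\end{lemma}

\begin{lemma}\label{lem:flat}
There is $L=L(n,p,\Lambda_1,\Lambda_2)$ with the following property. For each $\eta\in(0,1)$ there are $\delta,N>0$, depending only on $n,p,\Lambda_1,\Lambda_2,\eta$, such that \eqref{HR} and $[\bA]^{r_0}\le\delta$ imply
\[
\mu(E)\le L\Big(\frac{|E|}{|B|}+\eta\Big)\mu(24B)+N\nu(24B)
\]
for every ball $B$ of radius $r\le R_0/12$ and every measurable $E\subset B$.
\end{lemma}

\begin{proof}
Let $\delta\le1/100$. For $\xi\notin\Omega$ and $\varrho\le r_0$, the set $B_\varrho(\xi)\setminus\Omega$ contains a ball of radius $\varrho/5$. So \eqref{HP} holds with $c_0=c_0(n,p)$, and Lemma~\ref{lem:key} is available. We may assume that $B$ meets $\Omega$.

\emph{Step 1: geometry.} If $2B\subset\Omega$, put $Q=D=2B$, $S=\emptyset$ and $\phi=v$. Otherwise choose $\xi\in2B\cap\partial\Omega$, take the coordinates of \eqref{HR} for $B_{10r}(\xi)$, and move their origin up by $10\delta r$. With $h=20\delta r$, we then have $\{y_n>0\}\subset\Omega\subset\{y_n>-h\}$ inside $B_{10r}(\xi)$. Put
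\[
Q=B_{8r}(0),\quad D=Q\cap\{y_n>0\},\quad S=\{|y'|<8r,\ |y_n|<h\},\quad\phi=\min\{1,y_n^+/h\}\,v .
\]
Since $v$ vanishes just below $S$, integration along vertical segments gives $\int_S|v|^p\le(2h)^p\int_S|\nabla v|^p$. In both cases $D\subset\Omega$, $Q\cup S\subset12B$, $|S|\le C\delta|B|$, and
\[
B\cap\Omega\subset(D\cap\tfrac12Q)\cup S,\qquad\int_D|\nabla\phi-\nabla u|^p\,dx\le C\mu(S)+C\nu(12B).
\]

\emph{Step 2: errors.} The field $\ba(z)=\fint_D\bA(x,z)\,dx$ satisfies the hypotheses of Lemma~\ref{lem:lip}. On $D$ let $\Theta(x)=\sup_{z\neq0}|z|^{1-p}|\bA(x,z)-\ba(z)|$. Then $\Theta\le2\Lambda_1$, and $\fint_D\Theta\le4\delta$ because $|D|\ge|Q|/2$. So the set $Z=S\cup\{x\in D:\Theta(x)>\sqrt\delta\}$ has measure at most $C\sqrt\delta\,|B|$. Put $X=(\mu+\nu)(24B)$ and
\[
Y=\mu(S)+\nu(24B)+\int_D\big(|\nabla\phi-\nabla u|^p+|\ba(\nabla u)-\bA(x,\nabla u)|^{p'}\big)\,dx .
\]
Lemma~\ref{lem:key}, applied to $Z\subset12B$, gives
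\begin{equation}\label{eq:Y}
Y\le C\mu(Z)+\delta^{p'/2}X+C\nu(24B)\le C\delta^{\sigma/2}X+C\nu(24B).
\end{equation}

\emph{Step 3: comparison.} Let $w\in\phi+W^{1,p}_0(D)$ solve $\dv\ba(\nabla w)=0$, and put $\varphi=\phi-w$. Testing with $\varphi$ gives $\int_D|\nabla w|^p\le C\int_D|\nabla\phi|^p\le CX$. By Lemma~\ref{lem:lip}, $|\nabla w|^p\le CX/|B|$ on $D\cap\frac12Q$. Since $D\subset\Omega$, we may use $\varphi$ in \eqref{eq:weak} as well. Together with \eqref{eq:A2} and the inequalities of H\"older, Poincar\'e and Young, this yields
\begin{align*}
\Lambda_2\int_D\Phi(\nabla u,\nabla w)
&\le\int_D\langle\ba(\nabla u)-\ba(\nabla w),\nabla u-\nabla\phi\rangle\\
&\qquad+\int_D\langle\ba(\nabla u)-\bA(x,\nabla u)+\bB(x,\bF),\nabla\varphi\rangle-\int_Df\varphi\\
&\le C\big(X^{1/p'}Y^{1/p}+X^{1/p}Y^{1/p'}\big)\le\eta X+C(\eta)Y .
\end{align*}
For every $p>1$ we have $|z_1|^p\le C|z_2|^p+C\Phi(z_1,z_2)$, since $\Phi(z_1,z_2)\ge|z_1|^p/C$ when $|z_1|\ge2|z_2|$. Therefore
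\[
\mu(E)\le\mu(S)+C\frac{|E|}{|B|}X+C\int_D\Phi(\nabla u,\nabla w)\le C\Big(\frac{|E|}{|B|}+\eta\Big)X+C(\eta)Y .
\]
Insert \eqref{eq:Y} and choose $\delta$ small in terms of $\eta$.
\end{proof}

\section{Level-set inequalities}\label{sec:level}

The equation plays no role in this section. The first lemma treats both hypotheses on $\Omega$, and interior and boundary points, at once.

\begin{lemma}\label{lem:level}
Let $0\le\alpha<n$, $0<\sigma\le1$, $0<\eta<1$, $L,N\ge1$ and $R>0$. Suppose that $\mu(\Omega)\le N\nu(\Omega)$, and that
\begin{equation}\label{eq:S}
\mu(E)\le L\Big(\frac{|E|}{|B|}+\eta\Big)^\sigma\mu(24B)+N\nu(24B)
\end{equation}
for every ball $B$ of radius at most $R$ and every measurable $E\subset B$. Put $b=N^{-1}\min\{1,R/(5\diam\Omega)\}^n$. There are $K_0,C_0>1$, depending only on $n,L,\sigma$, such that
\[
|\{\Ma\mu>K\lambda,\ \Ma\nu\le\kappa\lambda\}|\le C_0\eta\,|\{\Ma\mu>\lambda\}|
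\]
whenever $\lambda>0$, $K\ge K_0\eta^{-(1-\sigma-\alpha/n)_+}$ and $0<\kappa\le b\eta^\sigma$.
\end{lemma}

\begin{proof}
Call the two level sets $V$ and $W$, and put $\beta=1-\alpha/n\in(0,1]$. After rescaling $\lambda$ we may take $\Ma\mu(x)$ to be the supremum of $\mu(B)/|B|^\beta$ over the balls centred at $x$, and likewise for $\nu$. Set
\[
L_1=120^n(L+1),\qquad\eta_0=\tfrac12L_1^{-1/\sigma},\qquad K_0=2^{n+3}L_1,\qquad C_0=5^n/\eta_0 .
\]
Since $V\subset W$, we may assume $\eta\le\eta_0$.

\emph{Stopping balls.} Let $x\in V$. For balls centred at $x$, the ratio $\mu(B)/|B|^\beta$ is continuous in the radius and tends to $0$ at infinity. It exceeds $K\lambda$ for some ball $B'_x$. So there is a largest ball $B_x$ centred at $x$ with
\[
\mu(B_x)=2^{n+1}\lambda|B_x|^\beta ,
\]
and $B'_x\subset B_x$. Each $y\in B_x$ is the centre of a ball of twice the radius containing $B_x$, so $B_x\cap\Omega\subset W$. We also have
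\[
\lambda|B_x|^\beta\le\mu(\Omega)\le N\nu(\Omega)\le N\kappa\lambda|B_{\diam\Omega}(x)|^\beta ,
\]
so $B_x$ has radius at most $R/5$, by the choice of $b$. Maximality gives $\mu(120B_x)\le120^n\mu(B_x)$, and $x\in V$ gives $\nu(120B_x)\le120^n\kappa\mu(B_x)$. Since $N\kappa\le\eta^\sigma$, \eqref{eq:S} for the ball $5B_x$ becomes
\begin{equation}\label{eq:stop}
\mu(E)\le L_1(e+\eta)^\sigma\mu(B_x)\qquad\text{for }E\subset5B_x,\quad e=|E|/|5B_x| .
\end{equation}
We use this inequality twice.

\emph{First choice of $E$.} For $E=B_x\cap\Omega$ we have $\mu(E)=\mu(B_x)$. So $e+\eta\ge2\eta_0$, and hence $e\ge\eta_0$. Thus
\begin{equation}\label{eq:fat}
\eta_0|5B_x|\le|B_x\cap\Omega|=|B_x\cap W| .
\end{equation}

\emph{Second choice of $E$.} Let $V_x=\{y\in V:B_y\subset5B_x\}$. Apply Vitali's lemma to the balls $B'_y$ with $y\in V_x$, and let $E\subset5B_x$ be the union of the selected balls $B'_j$. Then $V_x$ has outer measure at most $5^n|E|$. Since $\beta\le1$,
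\[
\mu(E)\ge K\lambda\sum_j|B'_j|^\beta\ge K\lambda|E|^\beta\ge2^{-n-1}Ke^\beta\mu(B_x).
\]
If $e>\eta$, then \eqref{eq:stop} gives $K\le2^{n+2}L_1e^{\sigma-\beta}\le\frac12K_0\eta^{-(\beta-\sigma)_+}$, contrary to the hypothesis on $K$. So $e\le\eta$. By \eqref{eq:fat}, $V_x$ has outer measure at most $C_0\eta|B_x\cap W|$.

Finally, Vitali's lemma gives disjoint balls $B_{x_i}$ such that $V=\bigcup_iV_{x_i}$. Summing over $i$, we get $|V|\le C_0\eta|W|$.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $U,G$ be measurable on $\Omega$, and suppose that $d_U(K\lambda)\le\theta\,d_U(\lambda)+d_G(\kappa\lambda)$ for all $\lambda>0$, where $K\ge1$ and $\kappa,\theta>0$. If $\theta K^q\le\frac12$, then for every $0<s\le\infty$
\[
\|U\|_{L^{q,s}(\Omega)}\le C(q,s)\,K\kappa^{-1}\|G\|_{L^{q,s}(\Omega)} .
\]
\end{lemma}

\begin{proof}
For $t>0$ the function $U_t=\min\{|U|,t\}$ satisfies the same hypothesis, and its quasi-norm is finite. Multiply the hypothesis by $(K\lambda)^q$ and take the quasi-norm in $L^{s/q}(d\lambda/\lambda)$. Its power $m=\min\{1,s/q\}$ is subadditive, so
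\[
\|U_t\|_{L^{q,s}}^{qm}\le2^{-m}\|U_t\|_{L^{q,s}}^{qm}+(K/\kappa)^{qm}\|G\|_{L^{q,s}}^{qm}.
\]
Absorb the first term on the right and let $t\to\infty$.
\end{proof}

\section{Proofs of the main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemmas~\ref{lem:global} and~\ref{lem:key}, the hypotheses of Lemma~\ref{lem:level} hold for every $\eta\in(0,1)$, with $L=2$, $R=R_0$, and $\sigma,N$ independent of $\eta$. Put $\gamma=1/(1-\sigma)$ and $\omega=\frac1\gamma-\frac\alpha n>0$. Choose
\[
\eta=K_0^{1/\omega}\eps,\qquad K=K_0\eta^{-\omega}=\eps^{-\omega},\qquad\kappa=\eps^{2\sigma}.
\]
For $\eps$ below some $\eps_1>0$ we have $\eta<1$ and $\kappa\le b\eta^\sigma$, and Lemma~\ref{lem:level} gives the assertion. For $\eps_1\le\eps<1$ it holds trivially with $C=1/\eps_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The condition on $q$ says that $q\omega<1$. Fix $\eps$ with $C\eps^{1-q\omega}\le\frac12$, where $C$ is the constant of Theorem~\ref{thm:A}. Apply Lemma~\ref{lem:absorb} to $U=\Ma\mu$ and $G=\Ma\nu$, with $K=\eps^{-\omega}$, $\theta=C\eps$ and $\kappa=\eps^{2\sigma}$.
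\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemmas~\ref{lem:global} and~\ref{lem:flat}, we may apply Lemma~\ref{lem:level} with $\sigma=1$, $\eta=\eps$ and $R=R_0/12$. Take $a_\infty=K_0$, $a_\eps=b\eps$ and $C=C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Fix $\eps$ with $C\eps a_\infty^q\le\frac12$ in Theorem~\ref{thm:C}, and apply Lemma~\ref{lem:absorb}. This proves \eqref{eq:goal} for all $\alpha\in[0,n)$, with $\delta=\delta(n,p,\Lambda_1,\Lambda_2,q)$.

For $\alpha>0$, the usual Campanato iteration removes the dependence on $q$. Choose $t\in(0,1)$ with $2\cdot24^nLt^\alpha\le\frac12$, and take $\delta$ from Lemma~\ref{lem:flat} with $\eta=t^n$. Fix $x\in\Omega$ and put $I(\varrho)=\varrho^{\alpha-n}\mu(B_\varrho(x))$. For $\varrho\le tR_0/12$, that lemma with $E=B_\varrho(x)$ and $B=B_{\varrho/t}(x)$ gives
\[
I(\varrho)\le\tfrac12I(24\varrho/t)+C\Ma\nu(x).
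\]
For larger $\varrho$, Lemma~\ref{lem:global} gives $I(\varrho)\le C\nu(\Omega)\le C\Ma\nu(x)$. Iterating, we obtain $\Ma\mu\le C\Ma\nu$ at every point of $\Omega$. This implies \eqref{eq:goal} for all $q$ and $s$.
\end{proof}

\begin{remark}[Dependence of the constants]\label{rem:sharp}
In both examples $n=p=2$, $\bA(x,z)=z$, $\bF=0$, $g=0$, $\alpha=0$, and $f$ is bounded. So \eqref{eq:goal} with $s=q$ would give $|\nabla u|^2\in L^q(\Omega)$.

(a) \emph{$\delta$ must depend on $q$.} Let $\Omega$ agree near $0$ with a sector of opening $\omega>\pi$ and be smooth elsewhere. For any given $\delta$, it satisfies \eqref{HR} if $\omega-\pi$ and $r_0$ are small. In polar coordinates let $u=\zeta(\varrho)\varrho^{\pi/\omega}\sin(\pi\theta/\omega)$, where $\zeta$ is a cut-off function equal to $1$ near $0$. Then $\Delta u$ is bounded, but $|\nabla u|^2\notin L^q$ for $q\ge\omega/(\omega-\pi)$.

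(b) \emph{$\gamma$ must depend on $c_0$.} For small $t>0$, remove from the unit disc the origin and the discs $\overline B_{t^k/4}(t^ke_1)$, $k\ge1$. The resulting domain satisfies \eqref{HP} with $c_0=c_0(t)$. Let $f=-1$, so that $u$ is positive and superharmonic, and let $m_k$ be its minimum on $\{|x|=t^k/2\}$. Comparison with a logarithm in $\{2t^{k+1}<|x|<t^k/2\}$ gives $u\ge cm_k/\log(1/t)$ on $\{3t^{k+1}\le|x|\le4t^{k+1}\}$. The weak Harnack inequality then gives $m_{k+1}\ge c'm_k/\log(1/t)$, with $c'>0$ absolute. If $|\nabla u|^2\in L^q$ with $q>1$, Morrey's inequality gives $m_k\le Ct^{k(1-1/q)}$. Hence $t^{1-1/q}\ge c'/\log(1/t)$, which fails for any fixed $q>1$ once $t$ is small.
\end{remark}

\appendix
\section{The Lipschitz bound for constant coefficients}

When $\ba$ is differentiable away from $0$ and $|\ba'(z)|\le C|z|^{p-2}$, as for \eqref{eq:pLap}, Lemma~\ref{lem:lip} is classical; see \cite{LU,Li}. We show that the constant does not depend on an upper bound for $\ba'$. The device of integrating by parts once more is known from the work of Fonseca and Fusco \cite{FF} on interior estimates for minimizers.

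\begin{proof}[Proof of Lemma~\ref{lem:lip}]
We may assume $Q=B_1(0)$.

\emph{Step 1: smoothing.} For $0<\eps<\frac12$, let $\ba_\eps(z)$ be the average of $P^{\mathsf T}\ba(Pz+y)$ over matrices $|P-I|<\eps$ and vectors $|y|<\eps$, with respect to standard mollifiers. Then $\ba_\eps$ is smooth and $\ba_\eps\to\ba$ pointwise. Averaging the hypotheses on $\ba$ gives
\begin{equation}\label{eq:aeps}
|\ba_\eps(z)|\le C(\eps+|z|)^{p-1},\qquad\langle\ba_\eps'(z)\xi,\xi\rangle\ge C^{-1}(\eps+|z|)^{p-2}|\xi|^2 .
\end{equation}
Moreover, $|\ba'_\eps(z)|\le C(\eps)(1+|z|)^{p-2}$. Indeed, for $|z|\ge1$ we have $P(z+t\xi)=P(I+t\xi z^{\mathsf T}/|z|^2)z$, so the derivative can be moved onto the mollifier in $P$, with a gain of $|z|^{-1}$.

For smooth fields with these nondegenerate bounds, weak solutions in $W^{1,p}(D)$ that vanish on $T$ are smooth in $D\cup T$, by \cite[Chapter~4]{LU} or \cite{Li} and Schauder theory. Let $w_\eps\in w+W^{1,p}_0(D)$ solve $\dv\ba_\eps(\nabla w_\eps)=0$, and put $W=\eps+|\nabla w_\eps|$. Testing with $w_\eps-w$ gives $\int_DW^p\le C\int_D(\eps+|\nabla w|)^p$ and
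\[
\int_D(W+|\nabla w|)^{p-2}|\nabla w_\eps-\nabla w|^2\le C\int_D\langle\ba(\nabla w)-\ba_\eps(\nabla w),\nabla w_\eps-\nabla w\rangle\longrightarrow0 .
\]
So $\nabla w_\eps\to\nabla w$ almost everywhere along a subsequence. It therefore suffices to prove $\sup_{D\cap\frac12Q}W^p\le C\int_DW^p$.

\emph{Step 2: an energy inequality for derivatives.} Let $U=\pm\partial_jw_\eps$ and $h=H(U)$, where $H$ is smooth, nondecreasing, and zero on $(-\infty,k]$ for some $k>0$. Put $\mathbf b=\ba_\eps(\nabla w_\eps)-\ba_\eps(\partial_jw_\eps\,e_j)$. Then
\[
\dv\big(\langle\mathbf b,\nabla h\rangle e_j-\partial_jh\,\mathbf b\big)=\langle\partial_j\mathbf b,\nabla h\rangle-\partial_jh\,\dv\mathbf b=\pm H'(U)\langle\ba_\eps'(\nabla w_\eps)\nabla U,\nabla U\rangle .
\]
In the last step we used the equation. The second term of $\mathbf b$ contributes nothing, because it and $h$ are functions of the same scalar $U$.

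The field under the divergence vanishes on $T$. Indeed, $\mathbf b=0$ on $T$ if $j=n$, and $h=0$ near $T$ if $j<n$. Multiply by $\zeta^2$, with $\zeta\in C_c^\infty(Q)$, and integrate over $D$. Use \eqref{eq:aeps}, the bound $|\mathbf b|\le CW^{p-1}$ and Young's inequality, and let $H'$ increase to $\chi_{(k,\infty)}$. The result is
\begin{equation}\label{eq:DG}
\int_{D\cap\{U>k\}}\zeta^2W^{p-2}|\nabla U|^2\le C\int_{D\cap\{U>k\}}W^p|\nabla\zeta|^2 .
\end{equation}

\emph{Step 3: De Giorgi's iteration.} Let $x_0$ maximize $(\frac34-|x|)^nW(x)^p$ on $\overline D\cap\overline B_{3/4}(0)$. Put $\ell=W(x_0)$ and $\varrho=\frac12(\frac34-|x_0|)$. Then $W\le2^{n/p}\ell$ on $D\cap B_\varrho(x_0)$, and $W^p\le8^n\varrho^n\ell^p$ on $D\cap\frac12Q$. It remains to show $\varrho^n\ell^p\le C\int_DW^p$, which is clear if $\ell\le2\eps$.

Otherwise choose $j$ and the sign so that $U(x_0)\ge3k_0$, where $k_0=\ell/(6\sqrt n)$. Put
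\[
k_i=(2-2^{-i})k_0,\qquad\varrho_i=\tfrac12(1+2^{-i})\varrho,\qquad y_i=\varrho^{-n}\big|D\cap B_{\varrho_i}(x_0)\cap\{U>k_i\}\big| .
\]
On these sets $W$ is comparable to $\ell$. Let $\zeta$ be a cut-off function between $B_{\varrho_{i+1}}(x_0)$ and $B_{\varrho_i}(x_0)$. By \eqref{eq:DG} and the Cauchy--Schwarz inequality,
\[
\int_D\big|\nabla\big(\zeta(U-k_i)_+\big)\big|\le C2^i\ell\varrho^{n-1}y_i .
\]
The Sobolev inequality for $W^{1,1}$, in $\R^n$ or in the half-space, now gives $y_{i+1}^{1-1/n}\le C4^iy_i$. So there is $c=c(n,p,\Lambda_1,\Lambda_2)>0$ such that $y_0<c$ implies $y_i\to0$. In that case $U\le2k_0$ on $D\cap B_{\varrho/2}(x_0)$, which contradicts $U(x_0)\ge3k_0$. Hence $y_0\ge c$, and $\int_DW^p\ge c\varrho^nk_0^p$.
\end{proof}

\end{document}
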